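\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\fI}{\mathfrak I}
\title[Submodules of 0-cycles]{Submodules of 0-cycles on Grassmannians and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract} Let $F$ be an infinite division ring, $V$ an $F$-vector space of arbitrary dimension,
and $A$ a ring. We list all $\GL(V)$-submodules of the module of 0-cycles with coefficients in $A$ on any
Grassmannian of $V$. For subspaces of infinite dimension and codimension the answer involves Laurent
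polynomials and a chain of cardinals, and it yields new irreducible representations.

We solve the same problem for all flag varieties of $\GL_n(F)$ and of connected reductive groups over
arbitrary infinite fields. In particular, over any coefficient field, the permutation module on $G/P$ is
multiplicity free of length $2^c$, where $c$ is the corank of the parabolic subgroup $P$. \end{abstract}

\maketitle

Let $F$ be an infinite division ring and $V$ a right $F$-vector space, so that $G:=\GL(V)$ acts on $V$
from the left. Fix a pair $\mathbf r=(r,r')$ of nonzero cardinals with $r+r'=\dim V$, and write
$X:=\Gr(\mathbf r,V)$ for the Grassmannian of subspaces of dimension $r$ and codimension $r'$.

The 0-cycles on $X$ with coefficients in an associative unital ring $A$, i.e., the finite sums
$\sum a_i[L_i]$, form an $A[G]$-module $A[X]$. Call $L,L'\in X$ {\sl neighbours} if $L\cap L'$ is a
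hyperplane in each of them, and let $Z_1\subset\Z[X]$ be spanned by the differences of neighbours.

Bezrukavnikov and Rovinsky \cite[Theorem 4.3, Corollary 4.4]{BR} proved that, for a field $K$, every nonzero
submodule of $K[X]$ contains $K\otimes Z_1$. This determines all submodules if $r$ or $r'$ is finite. If
both are infinite, it leaves undetermined the submodules of the quotient $K[\bar X]$, where $\bar X$ is the
set of connected components of the graph of neighbours. Over a general ring, their theorem produces only
some term of a descending filtration of $Z_1$.

We determine all submodules of $A[X]$, for every $\mathbf r$ and every $A$ (Corollary~\ref{finite_mu} and
Theorem~\ref{main_Gr}). Here is the answer for a field $K$ and infinite $r,r'$. Adding a vector to a subspace
defines a permutation $z$ of $\bar X$ commuting with $G$. The nonzero submodules of $K[\bar X]$ are exactly
the modules $f(z)\cdot Y$, where $f\in K[z]$, $f(0)=1$, and $Y$ is either $K[\bar X]$ or the span of the
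differences of subspaces $L,L'$ with $\dim\,(L+L')/(L\cap L')<\lambda$, for an uncountable cardinal
$\lambda\le\min(r,r')^+$. In particular, each monic irreducible polynomial other than $z$ and $z-1$ gives a
simple quotient of $K[X]$, and these quotients are pairwise non-isomorphic (Corollary~\ref{field_Gr}).
The filtration of \cite{BR} turns out to be constant, already over $\Z$; see \S\ref{remarks}.

In finite dimension we treat all flag varieties. Let $G$ now be $\GL_n(F)$, $\SL_n(F)$, or the group of
rational points of a connected reductive group over an infinite field. Let $S$ be its set of (relative)
simple reflections and $P_I$ the parabolic subgroup of type $I\subseteq S$. Theorem~\ref{main_flags}
identifies the submodules of $A[G/P_I]$ with the increasing families of left ideals of $A$ indexed by the
subsets of $S\setminus I$. Thus $K[G/P_I]$ has exactly $2^{|S\setminus I|}$ composition factors, all
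absolutely simple and pairwise distinct. The Grassmannians have $|S\setminus I|=1$.

These composition factors were introduced by Xi \cite{Xi}. Their simplicity was proved by Chen and Dong
\cite{CD1,CD2} for groups over $\overline{\mathbb F}_q$, and by Dong \cite{Dong} for groups over any
algebraically closed field. For reductive groups over an arbitrary infinite field, Putman and Snowden
\cite{PS} proved the simplicity of one of them, the Steinberg module, and suggested that their methods should
apply to analogous representations. All these results concern coefficient fields, and their proofs split
into cases according to the characteristics. We borrow from \cite{PS} the idea of contracting the unipotent
radical by a torus. It is carried out here by means of Lemma~\ref{polynomial}, which allows any
coefficients and any infinite division ring, and makes no reference to characteristics. In particular, we
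obtain the characteristic free proof asked for in \cite[\S6, Question (1)]{CD2}.

\section{Generators of some modules of 0-cycles} \label{generators}
We take coefficients in an arbitrary left $A$-module $C$. For a $G$-set $Y$, set $C[Y]:=C\otimes\Z[Y]$.
A {\sl submodule} of $C[Y]$ is an $A[G]$-submodule. For $C'\subseteq C$ and $Z\subseteq\Z[Y]$, we write $C'Z$
for the subgroup of $C[Y]$ generated by the elements $c\zeta:=c\otimes\zeta$ with $c\in C'$, $\zeta\in Z$.

\subsection{The case of Grassmannians} \label{gen_Gr}
Let $G=\GL(V)$, $X=\Gr(\mathbf r,V)$ and $\mu:=\min(r,r')$. For $L,L'\in X$, set
\[\delta(L,L'):=\dim L/(L\cap L'),\qquad d(L,L'):=\max(\delta(L,L'),\delta(L',L)).\]
Both functions satisfy the triangle inequality. They are bounded by $\mu$, since $L/(L\cap L')$ is a quotient
of $L$ and embeds into $V/L'$.

If $d(L,L')$ is finite, the {\sl index} $\delta(L,L')-\delta(L',L)$ equals $\dim L/Y-\dim L'/Y$ for any
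subspace $Y$ of finite codimension in $L\cap L'$, so it is additive along chains. Write $L\sim L'$ if
$d(L,L')$ is finite and the index is zero. Equivalently, $L$ and $L'$ are joined by a chain of neighbours,
cf.\ \cite[Lemma 1.1]{BR}. Thus $\bar X=X/\!\sim$, and $Z_1$ is the kernel of $\Z[X]\to\Z[\bar X]$. If $\mu$ is
finite then $\bar X$ is a point. The ordered pairs of neighbours form one $G$-orbit, so any difference of
neighbours generates $Z_1$.

For an infinite cardinal $\kappa\le\mu$, let $Z_\kappa\subset\Z[X]$ be spanned by all $[L]-[L']$ with
$d(L,L')\le\kappa$. Call $(L,L')$ a {\sl $\kappa$-pair} if
\[\delta(L,L')=\delta(L',L)=\kappa,\qquad\dim(L\cap L')=r,\qquad\dim V/(L+L')=r'.\]

\begin{lemma} \label{kappa_pairs} Let $\kappa\le\mu$ be an infinite cardinal. Then every point of $X$ belongs
to a $\kappa$-pair, and the difference of any $\kappa$-pair generates the $G$-module $Z_\kappa$. \end{lemma}
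\begin{proof} Any $L,L'\in X$ are spanned by subsets $Y,Y'$ of a common basis $\Omega$ of $V$. These cut
$\Omega$ into four parts: $Y\cap Y'$, $Y\setminus Y'$, $Y'\setminus Y$, $\Omega\setminus(Y\cup Y')$. For a
$\kappa$-pair their cardinalities are $r,\kappa,\kappa,r'$, so $G$ is transitive on $\kappa$-pairs. It therefore
suffices to find, whenever $d(L,L')\le\kappa$, a subspace forming a $\kappa$-pair with both $L$ and $L'$.

Call $E\subseteq\Omega$ good if $|E|\le\kappa$ and each of the four parts $P$ with $|P|\ge\kappa$ satisfies
$|P\cap E|=\kappa$ and $|P\setminus E|=|P|$. Good subsets exist, since $\kappa$ is infinite. Each of $Y,Y'$
contains a part of cardinality $r$, and each of their complements contains a part of cardinality $r'$. Hence,
for any good $E$, the spans of $Y$ and of the symmetric difference $Y\triangle E$ form a $\kappa$-pair, and so
do the spans of $Y'$ and $Y'\triangle E$. As $|Y\triangle Y'|\le\kappa$, the set $E':=E\triangle Y\triangle Y'$
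is good along with $E$. The span of $Y\triangle E=Y'\triangle E'$ is the required subspace. \end{proof}

\subsection{The case of flag varieties} \label{gen_flags}
Here, and in \S\ref{retractions} and \S\ref{flags}, the groups $G\supseteq B=UT$ are of one of the following
two kinds.
\begin{itemize}
\item[(a)] $F$ is an infinite field, and $G,B,U,T$ are the groups of $F$-points of a connected reductive
$F$-group $\mathbf G$, of a minimal parabolic $F$-subgroup $\mathbf B$, of its unipotent radical $\mathbf U$, and
of the centralizer of a maximal split torus $\mathbf T_0\subseteq\mathbf B$.
\item[(b)] $F$ is an infinite division ring, $G$ is $\GL_n(F)$ or its subgroup $\SL_n(F)$ generated by the
elementary matrices, and $B,U,T$ consist of the upper triangular, upper unitriangular and diagonal
matrices in $G$.
\end{itemize}

In both cases $B$ is part of a Tits system with a finite Weyl group $(W,S)$, see \cite[\S21]{Borel} and
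\cite[Chapter 6]{AB}. Denote by $\ell$ the length function, by $w_0$ the longest element, and by $W_I$ the
subgroup generated by $I\subseteq S$. Let $P_I:=BW_IB$, and let $\pi_I:G/B\to G/P_I$ be the projection. Maps
of sets are extended linearly to 0-cycles.

We identify $w\in W$ with the $T$-fixed point $wB$ of $G/B$. By the Bruhat decomposition, $G/B$ is the disjoint
union of the orbits $Uw$. This defines the {\sl retraction}
\[\rho:G/B\to W\subseteq G/B,\qquad uw\mapsto w.\]
For $x\in G/B$ with $\rho(x)=w$, set $\ell(x):=\ell(w)$ and $D(x):=\{s\in S~|~\ell(ws)<\ell(w)\}$. We use the
following standard facts.
\begin{itemize}
\item For $s\in S$ one has $sBs\neq B$, and $BsB\cdot wB\subseteq BswB$ if $\ell(sw)>\ell(w)$.
\item Each $w\in W$ is the unique longest element of $wW_{D(w)}$.
\item Each fibre of $\pi_I$ contains exactly one point $x$ with $D(x)\cap I=\varnothing$, and this is the
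shortest point of the fibre (the gate property, \cite[\S5.3]{AB}).
\end{itemize}

As in \cite{Xi}, for $J\subseteq S$ let $N_J\subseteq\Z[G/B]$ be the $G$-submodule generated by
\[\eta_J:=\sum_{v\in W_J}(-1)^{\ell(v)}[v].\]
Splitting $W_{J'}$ into cosets of $W_J$ shows that $N_{J'}\subseteq N_J$ for $J'\supseteq J$. For each
$x\in G/B$, choose an expression $x=uw$ with $u\in U$, $w\in W$, and set $b_x:=uw\eta_{D(x)}\in N_{D(x)}$.
Similar bases appear in \cite[\S3]{CD2} and \cite[\S2]{Dong}.

\begin{lemma} \label{basis} \begin{enumerate}
\item The elements $b_x$ form a basis of $\Z[G/B]$.
\item If $D(x)\cap I\neq\varnothing$ then $\pi_Ib_x=0$. The remaining $\pi_Ib_x$ form a basis of $\Z[G/P_I]$.
\item The elements $b_x$ with $D(x)\supseteq J$ form a basis of $N_J$.
\end{enumerate} \end{lemma}
\begin{proof} The cycle $b_x-[x]$ is supported on points shorter than $x$, which gives (1).

If $s\in I\cap J$ then the terms of $\pi_I\eta_J$ indexed by $v$ and $vs$ cancel, so $\pi_IN_J=0$. Define the
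length of a point of $G/P_I$ as the least length in its fibre. The points $x$ with $D(x)\cap I=\varnothing$ map
bijectively onto $G/P_I$, with lengths preserved, and for such $x$ the cycle $\pi_Ib_x-[\pi_Ix]$ is supported on
points shorter than $\pi_Ix$. This gives (2).

By (2), the $b_x$ with $D(x)\supseteq J$ span $\bigcap_{s\in J}\ker\pi_{\{s\}}$, which contains $N_J$. As they
all lie in $N_J$, we get (3). \end{proof}

\section{Polynomial maps and retractions} \label{retractions}
For a map $p$ defined on $F$ and for $a\in F$, write $p^a(t):=p(t+a)$. A map $\varphi:F\to F$ is
{\sl polynomial of degree $\le e$} if it is annihilated by every product of $e+1$ operators of the form
$\varphi\mapsto\varphi^a-\varphi$. Thus, degree $\le-1$ means $\varphi=0$. By the Leibniz rule, the product of
maps of degrees $\le e$ and $\le e'$ has degree $\le e+e'$. In particular, $t\mapsto t^ict^j$ is polynomial for
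all $c\in F$ and $i,j\ge0$.

The induction in the next proof is modelled on Bergelson's PET induction in ergodic theory \cite{Berg}, which
was extended to nilpotent groups by Leibman \cite{Leib}.

\begin{lemma} \label{polynomial} Let $U$ be any group of upper unitriangular $n\times n$ matrices over an
infinite division ring $F$, and $\cM$ be a $\Z[U]$-module. Let $f(t)=\sum_ip_i(t)m_i$ be a finite sum, where
$m_i\in\cM$ and the maps $p_i:F\to U$ have polynomial entries. If $f(t)=0$ for all but finitely many $t\in F$
then $f(t)=0$ for all $t\in F$. \end{lemma}
\begin{proof} Let $e\ge0$ bound the degrees of the entries of all $p_i$. Let $\cP$ be the set of maps
$p:F\to U$ whose $(i,j)$-entry has degree $\le e(j-i)$ for all $i<j$. It is stable under translations, and it is
a group under pointwise multiplication, since $p^{-1}=\sum_{k=0}^{n-1}(1-p)^k$.

For $1\le k<n$ and $-1\le l\le ek$, let $\cP^{k,l}$ consist of those $p\in\cP$ whose $(i,j)$-entry vanishes for
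$0<j-i<k$ and has degree $\le l$ for $j-i=k$. Taking the $k$-th superdiagonal is a homomorphism from
$\cP^{k,ek}$ to the additive group of maps $F\to F^{n-k}$, and it commutes with translations. Its kernel
$\cP^{k,-1}$ is $\cP^{k+1,e(k+1)}$ if $k<n-1$, and is trivial if $k=n-1$. Renumbering the groups $\cP^{k,l}$,
we obtain a chain
\[1=\cP_0\subseteq\cP_1\subseteq\dots\subseteq\cP_h=\cP\]
such that $\cP_{j-1}$ is normal in $\cP_j$, and $p^a\in p\,\cP_{j-1}$ for all $p\in\cP_j$ and $a\in F$.

For a finite set $\Phi\subseteq\cP\setminus\{1\}$, let $\nu_j(\Phi)$ be the number of non-identity elements in
the image of $\Phi\cap\cP_j$ in $\cP_j/\cP_{j-1}$. The vectors $\nu(\Phi):=(\nu_h(\Phi),\dots,\nu_1(\Phi))$ are
well-ordered lexicographically. We show by induction on $\nu(\Phi)$ that any finitely supported function of
the form
\[f(t)=m+\sum_{p\in\Phi}p(t)m_p,\qquad m,m_p\in\cM,\]
is zero. As $F$ is infinite, it is enough to show that $f$ is constant. This is clear if $\Phi$ is empty.

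Otherwise, take the least $j$ such that $\Phi$ meets $\cP_j$, and fix $q\in\Phi\cap\cP_j$. For any $a\in F$,
the function
\[f_a(t):=q(t)^{-1}\bigl(f(t+a)-f(t)\bigr)=\sum_{p\in\Phi}\bigl((q^{-1}p^a)(t)m_p-(q^{-1}p)(t)m_p\bigr)\]
is finitely supported, and has the same form as $f$, with $\Phi$ replaced by
$\Phi':=\{q^{-1}p^a,\ q^{-1}p~|~p\in\Phi\}\setminus\{1\}$.

Let $p\in\Phi$ lie in $\cP_i\setminus\cP_{i-1}$, so that $i\ge j$. Then $q^{-1}p^a$ and $q^{-1}p$ lie in $\cP_i$
and have the same class in $\cP_i/\cP_{i-1}$. If $i>j$, this is the class of $p$. If $i=j$, it is the class of
$p$ multiplied by that of $q^{-1}$, and exactly one of the $\nu_j(\Phi)$ classes becomes trivial in this way.
Hence $\nu_i(\Phi')=\nu_i(\Phi)$ for $i>j$, while $\nu_j(\Phi')=\nu_j(\Phi)-1$. By the induction hypothesis,
$f_a=0$. As $a$ is arbitrary, $f$ is constant. \end{proof}

We return to the setting of \S\ref{gen_flags}. In case (a), with $F$ algebraically closed and with coefficients
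in a field $K$ such that $\mathrm{char}\,F=0$ or $\mathrm{char}\,F\neq\mathrm{char}\,K$, an analogue of the next
lemma is derived from \cite{PS} in \cite[\S5]{Dong}.

\begin{lemma} \label{retraction} Every submodule $M$ of $C[G/B]$ is stable under $\rho$. \end{lemma}
\begin{proof} Let $\alpha=\sum_ic_i[u_iw_i]\in M$, where $u_i\in U$ and $w_i\in W$. Suppose that $U$ is realized
by unitriangular matrices. Suppose also that we are given a map $h:F^\times\to T$ and maps $p_i:F\to U$ with
polynomial entries such that $p_i(t)=h(t)u_ih(t)^{-1}$ for $t\neq0$. Then
$\sum_ip_i(t)\,c_i[w_i]=h(t)\alpha\in M$ for all $t\ne0$. Lemma~\ref{polynomial} for $\cM=C[G/B]/M$ gives
\begin{equation} \label{limit} \sum_ic_i[p_i(0)w_i]\in M. \end{equation}

In case (a), let $h$ be a cocharacter of $\mathbf T_0$ which is positive on all roots of $\mathbf T_0$ in
$\mathbf U$. For any $u\in U$, the map $t\mapsto h(t)uh(t)^{-1}$ extends to an $F$-morphism
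$\mathbb A^1\to\mathbf U$ sending $0$ to $1$, see \cite[\S\S13.4, 15.1]{Spr}. Embed $\mathbf G$ into some $\GL_n$
over $F$ so that $h(t)=\mathrm{diag}(t^{k_1},\dots,t^{k_n})$ with $k_1\ge\dots\ge k_n$. The $(i,j)$-entry of $u-1$
is then zero unless $k_i>k_j$. Thus $U$ is unitriangular, and (\ref{limit}) holds with all $p_i(0)=1$, i.e.,
$\rho\alpha\in M$.

In case (b), let $U_j\subseteq U$ consist of the matrices whose first $j-1$ rows are those of the identity
matrix, so $U_1=U$ and $U_n=1$. Suppose that all $u_i$ lie in $U_j$ for some $j<n$. Let $h(t)\in\SL_n(F)$ be the
diagonal matrix with $t$ in position $j$, $t^{-1}$ in position $n$, and $1$ elsewhere. A matrix $u\in U_j$ has no
nonzero off-diagonal entries in column $j$ or in row $n$. So conjugation by $h(t)$ multiplies the off-diagonal
entries of row $j$ by $t$ on the left, multiplies those of column $n$ by $t$ on the right, and changes nothing
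else. This rule defines a map $F\to U_j$ with polynomial entries, whose value at $0$ lies in $U_{j+1}$. By
(\ref{limit}), we may replace the $u_i$ by elements of $U_{j+1}$, keeping the $c_i$ and $w_i$, without leaving
$M$. After $n-1$ steps we reach $\rho\alpha$. \end{proof}

The next proof combines the actions of $W$ and of the 0-Hecke algebra on $\Z[W]$. The algebra generated by these
two actions was studied by Hivert and Thi\'ery \cite{HT}, who related its representations to the lattice of
subsets of $S$. Sums over the cosets $w_0W_J$, like the operator $\Theta$ below, go back to Carter and
Lusztig \cite{CL}.

\begin{lemma} \label{coefficient} Let $M$ be a submodule of $C[G/B]$, $\alpha\in M$ and $J\subseteq S$. Then
$c\eta_J\in M$ for every coefficient $c$ of the cycle $\pi_{S\setminus J}\alpha$. \end{lemma}
\begin{proof} For $s\in S$ and $w\in W$, let $\phi_s(w)$ be the longer of $w$ and $sw$, and let $\psi_s(w)$ be the
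longer of $w$ and $ws$. Then $\phi_s\psi_{s'}=\psi_{s'}\phi_s$ for all $s,s'\in S$. Indeed, if $w$ is a shortest
element of $\{w,sw,ws',sws'\}$ then, by the exchange condition, either $sw=ws'$ or $\ell(sws')=\ell(w)+2$. In
either case both compositions send this whole set to its longest element.

We claim that $M\cap C[W]$ is stable under each $\phi_s$. As $B$ is not normal in $P_{\{s\}}$, its index exceeds
$2$, so there is $g\in P_{\{s\}}\setminus(B\cup Bs)$. Both $g$ and $gs$ lie in $BsB$. Hence, if $\ell(sw)>\ell(w)$
then $\rho(gw)=\rho(gsw)=sw$. This means that $\phi_s$ is the restriction of $\rho\circ g$ to $W$, and the claim
follows from Lemma~\ref{retraction}.

For each $y\in W$ fix a reduced word $y=s_1\cdots s_k$, and set $\phi_y:=\phi_{s_1}\cdots\phi_{s_k}$ and
$\psi_y:=\psi_{s_k}\cdots\psi_{s_1}$, so that $\phi_y(1)=\psi_y(1)=y$. The operator
\[\Theta:=\sum_{v\in W_J}(-1)^{\ell(v)}\phi_{w_0v}\]
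preserves $M\cap C[W]$, commutes with all $\psi_s$, and sends $[1]$ to $w_0\eta_J$. Therefore
$\Theta[w]=\psi_w(w_0\eta_J)$ for all $w\in W$.

Set $I:=S\setminus J$. If $s\in J$ then $\psi_s$ annihilates $w_0\eta_J$, because $\psi_s(w_0v)=\psi_s(w_0vs)$. If
$s\in I$ then $\psi_s$ fixes $w_0\eta_J$, because $\ell(vs)>\ell(v)$, and so $\ell(w_0vs)<\ell(w_0v)$, for all
$v\in W_J$. Thus $\Theta[w]$ is $w_0\eta_J$ for $w\in W_I$, and is $0$ for all other $w$.

Replacing $\alpha$ by a translate, we may assume that $c$ is the coefficient of the base point of $G/P_I$. The
fibre of $\pi_I$ over this point is $\rho^{-1}(W_I)$. Hence $c\,w_0\eta_J=\Theta\rho\alpha\in M$, and so
$c\eta_J\in M$. \end{proof}

\section{The finite-dimensional case}
\subsection{The case of flag varieties} \label{flags}
\begin{theorem} \label{main_flags} Let $G$ be the group of rational points of a connected reductive group over an
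infinite field, or one of the groups $\GL_n(F)$, $\SL_n(F)$ for an infinite division ring $F$. Let $I\subseteq S$,
and let $C$ be a left module over an associative unital ring $A$.

Then the submodules of $C[G/P_I]$ correspond bijectively, with inclusions preserved in both directions, to the
families $(C_J)_{J\subseteq S\setminus I}$ of $A$-submodules of $C$ such that $C_J\subseteq C_{J'}$ whenever
$J\subseteq J'$. The submodule corresponding to a family is
\begin{equation} \label{graded} \sum_{J\subseteq S\setminus I}C_J\,\pi_I(N_J)=
\bigoplus_{x:\ D(x)\cap I=\varnothing}C_{D(x)}\,\pi_Ib_x. \end{equation} \end{theorem}
\begin{proof} The left hand side of (\ref{graded}) is a submodule, and it equals the right hand side by
Lemma~\ref{basis}. Every $J$ is of the form $D(x)$: take for $x$ the longest element of $W_J$. So one such
submodule is contained in another if and only if the families are termwise contained in one another. It remains
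to show that every submodule arises in this way.

Let $M\subseteq C[G/B]$ be the preimage of a submodule of $C[G/P_I]$. For $J\subseteq S$, set
$C_J:=\{c\in C~|~c\eta_J\in M\}$. This is an increasing family of $A$-submodules, and $C_JN_J\subseteq M$.

Let $\alpha=\sum_xc_xb_x\in M$. Fix $y\in G/B$ and set $J:=D(y)$. By Lemma~\ref{coefficient}, the cycle
\[\pi_{S\setminus J}\alpha=\sum_{x:\ D(x)\subseteq J}c_x\,\pi_{S\setminus J}b_x\]
lies in $C_J[G/P_{S\setminus J}]$. The elements $\pi_{S\setminus J}b_x$ in this sum form a basis of
$\Z[G/P_{S\setminus J}]$, so $c_y\in C_J=C_{D(y)}$. Thus $M=\sum_{J\subseteq S}C_JN_J$. Applying $\pi_I$, which
annihilates $N_J$ unless $J\subseteq S\setminus I$, we get (\ref{graded}). \end{proof}

For instance, $N_S=\bigcap_{s\in S}\ker\pi_{\{s\}}$ is the integral Steinberg module, and the theorem says that the
only submodules of $A\otimes N_S$ are the modules $\mathfrak a\otimes N_S$ for the left ideals $\mathfrak a$ of $A$.

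\begin{corollary} \label{field_flags} Let $G$ be as in Theorem~\ref{main_flags}, and $K$ be any field. Then the
$K[G]$-modules $E_J:=KN_J/\sum_{J'\supsetneq J}KN_{J'}$, for $J\subseteq S$, are absolutely simple and pairwise
non-isomorphic.

The submodules of $K[G/P_I]$ correspond to the upward closed collections of subsets of $S\setminus I$. The
composition factors of $K[G/P_I]$ are the $E_J$ with $J\subseteq S\setminus I$, each occurring once. There is a
unique simple submodule, and it is isomorphic to $E_{S\setminus I}$. \end{corollary}
\begin{proof} For $C=A=K$, a family $(C_J)$ amounts to the upward closed collection $\{J~|~C_J=K\}$. The two
collections defining $E_J$ differ by the single element $J$, so $E_J$ is simple. Its construction commutes with
extensions of $K$, so it is absolutely simple. A maximal chain of upward closed collections of subsets of
$S\setminus I$ adds one set $J$ at a time, necessarily starting with $S\setminus I$. The corresponding subquotient
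is a nonzero quotient of $E_J$, hence is $E_J$.

Let $\varphi:E_J\to E_{J'}$ be an isomorphism. The preimage $M$ of its graph in $KN_J\oplus KN_{J'}$ is a submodule
of $K^2[G/B]$. Choose $x$ with $D(x)=J$, and an element $(b_x,\beta)\in M$. By (\ref{graded}) for $C=K^2$, the module
$M$ contains the $b_x$-component $(b_x,cb_x)$ of this element. So $cb_x$ lies in $KN_{J'}$ and has nonzero image in
$E_{J'}$. By Lemma~\ref{basis}, $J'=D(x)=J$. \end{proof}

\subsection{The case of commensurable subspaces}
From now on $G=\GL(V)$, and the notation is that of \S\ref{gen_Gr}.

\begin{lemma} \label{one_class} Let $\mathbf r$ be arbitrary, and let $\alpha\in C[X]$ be supported on a single class
of the relation $\sim$. Then $\Z[G]\alpha$ contains $cZ_1$ for every coefficient $c$ of $\alpha$. \end{lemma}
\begin{proof} We may take $A=\Z$. If $\dim V$ is finite then $X=G/P_{S\setminus\{s\}}$ for a simple reflection $s$,
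and the image of $\eta_{\{s\}}$ in $\Z[X]$ is a difference of neighbours. So it suffices to apply
Lemma~\ref{coefficient}, with $J=\{s\}$, to the preimage of $\Z[G]\alpha$ in $C[G/B]$.

In general, choose a finite subset of the class which contains the support of $\alpha$ and has at least two elements.
Let $V_0$ be the intersection and $V_1$ the sum of its members. Then $V_1/V_0$ is finite-dimensional, and the images of
these members in it are nonzero proper subspaces of the same dimension. The corresponding Grassmannian of $V_1/V_0$
embeds into $X$, with neighbours going to neighbours. Every element of $\GL(V_1/V_0)$ is induced by an element of $G$
preserving $V_0$ and $V_1$, so we are reduced to the finite-dimensional case. \end{proof}

For a submodule $M\subseteq C[X]$, denote by $c(M)$ the set of all coefficients of all elements of $M$. As $G$ is
transitive on $X$, this is the set of coefficients at any one point, so it is an $A$-submodule of $C$.

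\begin{corollary} \label{finite_mu} If $r$ or $r'$ is finite then the submodules of $C[X]$ are the modules
$C_0[X]+C_1Z_1$, for the pairs of $A$-submodules $C_0\subseteq C_1\subseteq C$. Distinct pairs give distinct
submodules. \end{corollary}
\begin{proof} Here $X$ is a single class. By Lemma~\ref{one_class}, the submodules $M$ with $c(M)=C_1$ are those
between $C_1Z_1$ and $C_1[X]$. The quotient $C_1[X]/C_1Z_1$ is $C_1$ with the trivial action of $G$. \end{proof}

\section{The case of infinite dimension and codimension}
In this section $r$ and $r'$ are infinite. We isolate one term of a cycle by an alternating sum of elements of $G$, a
device taken from the proof of \cite[Theorem 4.3]{BR}, where the elements differ from the identity in rank one. As
there, we use that a vector space over an infinite division ring is not covered by finitely many proper subspaces.

\begin{lemma} \label{isolate} Let $\kappa$ be either $1$ or an infinite cardinal $\le\mu$. Let
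$L,L_1,\dots,L_n\in X$ satisfy $\delta(L,L_i)\ge\kappa$ for all $i$. Then there is $\Xi\in\Z[G]$ such that
\begin{enumerate} \item $\Xi[L_i]=0$ for all $i$; \item $\Xi\,\Z[X]\subseteq Z_\kappa$;
\item $\Xi[L]$ generates the $G$-module $Z_\kappa$. \end{enumerate} \end{lemma}
\begin{proof} Adding a subspace if necessary, we may assume that $n\ge1$. We shall choose a subspace $Q$ of dimension
$\kappa$ with $Q\cap L=0$, and linear maps $\xi_i:V\to Q$ vanishing on $L_i+Q$. Then $\xi_i\xi_j=0$ for all $i,j$, so
the $g_i:=1+\xi_i$ are commuting elements of $G$. Set
\[\Xi:=\prod_{i=1}^n([1]-[g_i])=\sum_{\Delta\subseteq\{1,\dots,n\}}(-1)^{|\Delta|}[g_\Delta],\qquad\mbox{where }
g_\Delta:=1+\sum_{i\in\Delta}\xi_i.\]
As $g_i$ fixes $L_i$, we have (1). For any $L'\in X$, the subspace $L'\cap\ker\xi_1$ has the same codimension in $L'$
and in $g_1L'$, and this codimension is at most $\kappa$. Hence $[L']-[g_1L']\in Z_\kappa$, which gives (2). It remains
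to make the choices so that (3) holds.

Let $\kappa=1$. Choose $v\in L$ outside all $L_i$, and then $q\in V$ outside $L$ and all $L_i+vF$. The vectors $v,q$ are
linearly independent modulo each $L_i$. As $F$ is infinite, there are $t_1,\dots,t_n\in F$ with
$\sum_{i\in\Delta}t_i\neq0$ for all non-empty $\Delta$. Take $Q=qF$, and choose $\xi_i$ with $\xi_i(v)=qt_i$. Then
$g_\Delta L\sim L$ for all $\Delta$, while $g_\Delta v\notin L$ for non-empty $\Delta$. So $\Xi[L]$ is supported on a
single class and has coefficient $1$ at $L$, and (3) follows from Lemma~\ref{one_class}.

Let $\kappa$ be infinite. We choose, one at a time, vectors $v_{1\beta},\dots,v_{n\beta}\in L$ and $q_\beta\in V$ for all
ordinals $\beta<\kappa$. At each step the span $Y$ of the vectors already chosen has dimension $<\kappa$. Therefore none
of the $L_i+Y$ contains $L$, and $L+Y\neq V$. We take each $v_{j\beta}$ in $L$ outside all $L_i+Y$, and each $q_\beta$
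outside $L+Y$ and all $L_i+Y$. The resulting family is linearly independent modulo each $L_i$, and the $q_\beta$ are
linearly independent modulo $L$.

Fix $\Gamma\subset\kappa$ with $|\Gamma|=|\kappa\setminus\Gamma|=\kappa$. Let $Q$ be spanned by the $q_\beta$, and $R$ by
the $v_{j\beta}$, for $\beta\in\Gamma$. By the independence modulo $L_i$, there is $\xi_i:V\to Q$ vanishing on $L_i+Q$
such that
\[\xi_i(v_{i\beta})=q_\beta,\qquad\xi_i(v_{j\beta})=0\quad\mbox{for }j\neq i\qquad(\beta\in\Gamma).\]
The map $(\xi_1,\dots,\xi_n):R\to Q^n$ is bijective, so $L=L_*\oplus R$, where $L_*:=L\cap\bigcap_i\ker\xi_i$. Write
$V=L_*\oplus R\oplus Q\oplus V_*$. The vectors with $\beta\notin\Gamma$ show that $L_*\cong L/R$ and
$V_*\cong V/(L+Q)$ have dimensions $\ge\kappa$. As $\dim R=\dim Q=\kappa$, it follows that $\dim L_*=r$ and $\dim V_*=r'$.

For $\beta\in\Gamma$, define $\iota_\beta:F^{n+1}\to V$ on the standard basis by $e_0\mapsto q_\beta$ and
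$e_j\mapsto v_{j\beta}$. Then $R\oplus Q=\bigoplus_{\beta\in\Gamma}\iota_\beta(F^{n+1})$. We embed $\GL_{n+1}(F)$ into $G$
by letting it act diagonally on this sum and trivially on $L_*\oplus V_*$. The map
\[H\mapsto\iota(H):=L_*\oplus\bigoplus_{\beta\in\Gamma}\iota_\beta(H)\]
from the hyperplanes of $F^{n+1}$ to $X$ is $\GL_{n+1}(F)$-equivariant, and it sends any two distinct hyperplanes to a
$\kappa$-pair.

We have $g_\Delta L=\iota(H_\Delta)$, where $H_\Delta$ is spanned by the vectors $e_j+e_0$ for $j\in\Delta$ and $e_j$ for
$j\in\{1,\dots,n\}\setminus\Delta$. The hyperplanes $H_\Delta$ are pairwise distinct. By Lemma~\ref{one_class} for
$F^{n+1}$, the $\GL_{n+1}(F)$-module generated by $\sum_\Delta(-1)^{|\Delta|}[H_\Delta]$ contains the difference of two
distinct hyperplanes. Hence $\Z[G]\,\Xi[L]$ contains the difference of a $\kappa$-pair, and (3) follows from
Lemma~\ref{kappa_pairs}. \end{proof}

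\begin{lemma} \label{separate} Let $\kappa$ be either $1$ or an infinite cardinal $\le\mu$. Let $L_1,\dots,L_n\in X$
satisfy $d(L_i,L_j)\ge\kappa$ for all $i\neq j$. Let $\varphi_1,\dots,\varphi_n:\Z[X]\to\cM$ be morphisms of
$\Z[G]$-modules such that $\sum_i\varphi_i[L_i]=0$. Then each $\varphi_i$ vanishes on $Z_\kappa$. \end{lemma}
\begin{proof} The relation $\delta(L,L')<\kappa$ is reflexive and transitive (for $\kappa=1$ it is inclusion). By
assumption, it is antisymmetric on $\{L_1,\dots,L_n\}$. So we can renumber the subspaces to have
$\delta(L_i,L_j)\ge\kappa$ for all $i<j$.

Suppose that $\varphi_j(Z_\kappa)=0$ for all $j<i$. Let $\Xi$ be given by Lemma~\ref{isolate} for $L=L_i$ and the
subspaces $L_{i+1},\dots,L_n$. In the equality $\sum_j\varphi_j(\Xi[L_j])=0$, the terms with $j>i$ vanish by (1), and
those with $j<i$ vanish by (2). Hence $\varphi_i(\Xi[L_i])=0$, and $\varphi_i(Z_\kappa)=0$ by (3). \end{proof}

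\subsection{The lattice of submodules}
A bar will denote the image of a point, or of a submodule, under the projection $X\to\bar X$. By the additivity of the
index, the class of $L+vF$, for $v\notin L$, depends only on $\bar L$. We denote this class by $z\bar L$. Then $z$ is a
permutation of $\bar X$ commuting with $G$, whose inverse is passage to a hyperplane. The group $z^{\Z}$ acts freely, and
$\bar L,\bar L'$ lie in the same orbit if and only if $d(L,L')$ is finite. Therefore
\begin{equation} \label{free} C[\bar X]=\bigoplus_{\bar L}C[z^{\pm1}]\,\bar L, \end{equation}
where $\bar L$ runs over any set of representatives of the orbits. Each $f\in C[z^{\pm1}]$ defines a $G$-equivariant map
$\Z[\bar X]\to C[\bar X]$, $\zeta\mapsto f\zeta$.

Let $\Lambda$ be the well-ordered set consisting of the infinite cardinals $\le\mu$ and of one more element $\top$,
regarded as greater than all cardinals. Set $Z_\top:=\Z[X]$. The modules $\bar Z_\kappa\subseteq\Z[\bar X]$, for
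$\kappa\in\Lambda$, form an increasing chain. It is immediate from the definitions that
\begin{equation} \label{shift} z\bar Z_\kappa=\bar Z_\kappa,\qquad(z-1)\bar Z_\top\subseteq\bar Z_{\aleph_0}.
\end{equation}

\begin{theorem} \label{main_Gr} Let $F$ be an infinite division ring, $\mathbf r=(r,r')$ be a pair of infinite cardinals,
$V$ be an $F$-vector space of dimension $r+r'$, and $X=\Gr(\mathbf r,V)$. Let $C$ be a left module over an associative
unital ring $A$.

Then the $A[\GL(V)]$-submodules of $C[X]$ correspond bijectively, with inclusions preserved in both directions, to the
following data:
\begin{enumerate} \item an $A$-submodule $C_1\subseteq C$;
\item $A[z^{\pm1}]$-submodules $\fI_\kappa\subseteq C_1[z^{\pm1}]$, for $\kappa\in\Lambda$, such that
$\fI_\kappa\supseteq\fI_\lambda$ whenever $\kappa\le\lambda$, and $(z-1)\fI_{\aleph_0}\subseteq\fI_\top$. \end{enumerate}
The corresponding submodule is the preimage of $\sum_{\kappa\in\Lambda}\fI_\kappa\bar Z_\kappa$ under
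$C_1[X]\to C_1[\bar X]$. \end{theorem}
\begin{proof} To a submodule $M$ we attach
\begin{equation} \label{data} C_1:=c(M),\qquad\fI_\kappa:=\{f\in C_1[z^{\pm1}]~|~f\bar Z_\kappa\subseteq\bar M\}.
\end{equation}
By (\ref{shift}), these data satisfy the conditions of the theorem. Both constructions preserve inclusions, so we only
have to check that they are mutually inverse.

{\sl A submodule is recovered from its data.} Let $\sum_ic_i[L_i]\in M$, with pairwise distinct $L_i$. Apply
Lemma~\ref{separate}, with $\kappa=1$, to the maps $\Z[X]\to C[X]/M$, $\zeta\mapsto c_i\zeta$. It gives
$c_iZ_1\subseteq M$ for all $i$. Thus $C_1Z_1\subseteq M\subseteq C_1[X]$, so $M$ is the preimage of $\bar M$ in $C_1[X]$.

Clearly, $\bar M$ contains $\sum_\kappa\fI_\kappa\bar Z_\kappa$. Conversely, by (\ref{free}), any $\alpha\in\bar M$ can be
written as $\sum_{i=1}^nf_i\bar L_i$, where $f_i\in C_1[z^{\pm1}]$ and $d(L_i,L_j)$ is infinite for all $i\ne j$. We show
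by induction on $n$ that $\alpha\in\sum_\kappa\fI_\kappa\bar Z_\kappa$.

If $n=1$ then $f_1\in\fI_\top$, as $G$ is transitive on $\bar X$. If $n>1$, let $\kappa$ be the least of the distances
$d(L_i,L_j)$, $i\neq j$; say, $\kappa=d(L_1,L_2)$. Lemma~\ref{separate}, applied to the maps
$\Z[X]\to C_1[\bar X]/\bar M$, $[L]\mapsto f_i\bar L$, gives $f_1\in\fI_\kappa$. Hence
$f_1(\bar L_1-\bar L_2)\in\fI_\kappa\bar Z_\kappa\subseteq\bar M$. The induction hypothesis applies to
\[\alpha-f_1(\bar L_1-\bar L_2)=(f_1+f_2)\bar L_2+\sum_{i=3}^nf_i\bar L_i\in\bar M.\]

{\sl The data are recovered from their submodule.} Start with any $C_1$ and $(\fI_\kappa)$ as in the theorem, and let $M$
be the corresponding submodule. As $C_1Z_1\subseteq M\subseteq C_1[X]$, we have $c(M)=C_1$. Let $\lambda\in\Lambda$ and
$f\in C_1[z^{\pm1}]$ be such that $f\bar Z_\lambda\subseteq\bar M$. We have to show that $f\in\fI_\lambda$.

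Set $\fI:=\fI_{\aleph_0}$. The module $\bar M$ lies in $\fI\bar Z_\top$, which consists of the cycles all of whose
components in (\ref{free}) belong to $\fI$. As $\bar M$ contains $f(\bar L-\bar L')$ for an $\aleph_0$-pair $(L,L')$, we
get $f\in\fI$.

Fix $L\in X$. The condition $d(L,L')<\lambda$ depends only on the $z^\Z$-orbit of $\bar L'$, and $z$ acts trivially on
$\fI/\fI_\lambda$. So, by (\ref{free}), there is an additive map $\sigma:\fI\bar Z_\top\to\fI/\fI_\lambda$ such that, for
all $h\in\fI$ and all $L'\in X$,
\[\sigma(h\bar L')=\begin{cases}h\bmod\fI_\lambda&\mbox{if }d(L,L')<\lambda,\\ 0&\mbox{otherwise.}\end{cases}\]
It vanishes on $\fI_\kappa\bar Z_\kappa$ for $\kappa\ge\lambda$, since $\fI_\kappa\subseteq\fI_\lambda$. It also vanishes on
$\fI_\kappa\bar Z_\kappa$ for $\kappa<\lambda$, since two subspaces at distance $\le\kappa$ from each other either both
satisfy the condition or both fail it. Thus $\sigma(\bar M)=0$.

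On the other hand, $\bar M$ contains $f\bar L$ if $\lambda=\top$, and it contains $f(\bar L-\bar L')$ for a $\lambda$-pair
$(L,L')$ if $\lambda\neq\top$. The value of $\sigma$ on this element is $f\bmod\fI_\lambda$, so $f\in\fI_\lambda$.
\end{proof}

For a non-empty initial segment $\Sigma$ of $\Lambda$, set $\bar Z_\Sigma:=\bigcup_{\kappa\in\Sigma}\bar Z_\kappa$.

\begin{corollary} \label{field_Gr} Let $F$, $V$ and $X$ be as in Theorem~\ref{main_Gr}, and $K$ be any field.
\begin{enumerate}
\item The submodules of $K[X]$ are $0$, $KZ_1$, and the preimages of the modules $f\cdot K\bar Z_\Sigma$, where
$f\in K[z]$, $f(0)=1$, and $\Sigma$ is a non-empty initial segment of $\Lambda$. This list has no repetitions.
\item The module $K[\bar X]=K[X]/KZ_1$ has no simple submodules. The submodules of $K[\bar X]/(z-1)K[\bar X]$ form a
well-ordered chain, whose successive simple quotients are indexed by $\Lambda$.
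\item The modules $K[\bar X]/pK[\bar X]$, for the monic irreducible $p\in K[z]$ other than $z$ and $z-1$, are simple and
pairwise non-isomorphic. Together with the trivial module $K$, they exhaust the simple quotients of $K[X]$.
\end{enumerate} \end{corollary}
\begin{proof} Take $C=A=K$ in Theorem~\ref{main_Gr}. If $C_1=0$ then $M=0$. If $C_1=K$ and $\fI_{\aleph_0}=0$ then
$M=KZ_1$. Otherwise, $\fI_{\aleph_0}=(f)$ for a unique $f\in K[z]$ with $f(0)=1$. As $(f)/((z-1)f)$ is one-dimensional,
each $\fI_\kappa$ is either $(f)$ or $((z-1)f)$. The set $\Sigma$ of those $\kappa$ for which it is $(f)$ can be any
non-empty initial segment. By (\ref{shift}), $\bar M=f\cdot K\bar Z_\Sigma$. This proves (1).

The module $f\cdot K\bar Z_\Sigma$ strictly contains the nonzero module $(z-1)f\cdot K[\bar X]$, so it is not simple. The
submodules strictly containing $(z-1)K[\bar X]$ are those with $f=1$. This proves (2).

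Let $p$ be as in (3). If $f\cdot K\bar Z_\Sigma$ contains $pK[\bar X]$ then $p\in\fI_\top$, which forces $\Sigma=\Lambda$
and $f\mid p$. So $pK[\bar X]$ is a maximal submodule. If $f$ has an irreducible factor $p\ne z-1$ then
$f\cdot K\bar Z_\Sigma\subseteq pK[\bar X]$. All other proper submodules in (1) consist of cycles whose coefficients sum to
zero. Hence the only further simple quotient of $K[X]$ is $K$.

Finally, by Theorem~\ref{main_Gr} with $C=C_1=K^2$, every submodule of $K[\bar X]\oplus K[\bar X]$ is stable under $z$.
Applying this to the preimage of the graph, we see that any $G$-isomorphism between two quotients of $K[\bar X]$ commutes
with $z$. As $p$ is the minimal polynomial of $z$ on $K[\bar X]/pK[\bar X]$, distinct $p$ give non-isomorphic modules.
\end{proof}

\section{Some remarks on integral coefficients and on finite base fields} \label{remarks}
\begin{remark} The filtration of \cite[Theorem 4.3]{BR} is a chain $Z_1=M_1\supseteq M_2\supseteq\cdots$. In our
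conventions, $M_n$ is generated by the cycles
\[\sum_{\Delta\subseteq\{1,\dots,n\}}(-1)^{|\Delta|}\Bigl[Y+\Bigl(e_0+e_1\sum_{i\in\Delta}t_i\Bigr)F\Bigr],
\qquad t_i\in F^\times,\]
where $Y$ is a hyperplane in a point of $X$ and $e_0,e_1$ are linearly independent modulo $Y$. It is shown there that
$M_n\to M_1$ becomes surjective after tensoring with a field, or with $\Z[1/p]$ if $\mathrm{char}\,F=p>0$. If the $t_i$
are chosen with no vanishing non-empty subsums, this cycle has a coefficient equal to $1$. So Lemma~\ref{one_class} gives
$M_n=M_1$ for all $n$, already over $\Z$.

Similarly, Corollary~\ref{finite_mu} and Theorem~\ref{main_Gr} show that a submodule of $A[X]$ containing
$\sum_ia_i[L_i]$, with distinct $L_i$, contains $Aa_i\otimes M_1$ for every $i$. The assumption of
\cite[Theorem 4.3(4)]{BR} that $L_i$ is not covered by the other subspaces is not needed. \end{remark}

\begin{remark} The base ring has to be infinite. For $F=\mathbb F_q$ and a nontrivial additive character
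$\chi:F\to\mathbb C^\times$, the function $\sum_{a\in F}\chi(at)$ vanishes for all $t\ne0$ but not for $t=0$, so the passage
to $t=0$ in Lemma~\ref{polynomial} is impossible. Theorem~\ref{main_flags} fails as well: for $G=\GL_2(\mathbb F_q)$, the
sum of all points of $\mathbb P^1(\mathbb F_q)$ spans a submodule which is not of the form (\ref{graded}). Results on finite
base fields can be found in \cite[\S5]{BR}. \end{remark}

\begin{thebibliography}{CD2}
\bibitem[AB]{AB} P.~Abramenko, K.~S.~Brown, {\em Buildings: Theory and Applications}, Graduate Texts in Math. 248,
Springer, 2008.
\bibitem[Be]{Berg} V.~Bergelson, {\em Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987), 337--349.
\bibitem[BR]{BR} R.~Bezrukavnikov, M.~Rovinsky, {\em 0-cycles on Grassmannians as representations of projective groups},
arXiv:1811.08675.
\bibitem[Bo]{Borel} A.~Borel, {\em Linear Algebraic Groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.
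\bibitem[CL]{CL} R.~W.~Carter, G.~Lusztig, {\em Modular representations of finite groups of Lie type}, Proc. London Math.
Soc. (3) 32 (1976), 347--384.
\bibitem[CD1]{CD1} X.~Chen, J.~Dong, {\em The permutation module on flag varieties in cross characteristic},
arXiv:1707.02592.
\bibitem[CD2]{CD2} X.~Chen, J.~Dong, {\em The decomposition of permutation module for infinite Chevalley groups},
arXiv:1904.08077.
\bibitem[D]{Dong} J.~Dong, {\em The decomposition of permutation module for infinite Chevalley groups, II}, Nagoya Math. J.,
doi:10.1017/nmj.2024.31; arXiv:2111.01443.
\bibitem[HT]{HT} F.~Hivert, N.~M.~Thi\'ery, {\em The Hecke group algebra of a Coxeter group and its representation theory},
J. Algebra 321 (2009), 2230--2258.
\bibitem[L]{Leib} A.~Leibman, {\em Multiple recurrence theorem for nilpotent group actions}, Geom. Funct. Anal. 4 (1994),
648--659.
\bibitem[PS]{PS} A.~Putman, A.~Snowden, {\em The Steinberg representation is irreducible}, Duke Math. J. 172 (2023);
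arXiv:2107.00794.
\bibitem[S]{Spr} T.~A.~Springer, {\em Linear Algebraic Groups}, 2nd ed., Progress in Math. 9, Birkh\"auser, 1998.
\bibitem[X]{Xi} N.~Xi, {\em Some infinite dimensional representations of reductive groups with Frobenius maps},
arXiv:1312.1159.
\end{thebibliography}

\end{document}
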